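\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Duh}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\title[Non-uniqueness for supercritical heat equations]{A short proof of non-uniqueness of mild solutions to supercritical heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semilinear heat equation
\begin{equation*}
\partial_t u-\Delta u=|u|^{p-1}u
\end{equation*}
on $\R^d$, $d\geq 3$. Glogi\'c, Hofmanov\'a, Lange and Luongo showed that mild $L^q$-solutions are not unique if $1\leq q<d(p-1)/2$ and $p$ lies below the Joseph-Lundgren exponent. We give an elementary and self-contained proof of their theorem, with one compactly supported datum for all such $q$. A connectedness argument yields two self-similar solutions with the same initial trace, and one explicit supersolution allows us to cut off their tails. No spectral theory and no unstable manifold are needed.
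\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is about the initial value problem
\begin{equation}\label{Eq:Heat}
\begin{cases}
\partial_t u-\Delta u=|u|^{p-1}u,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
for a real-valued function $u$ of $t\geq 0$ and $x\in\R^d$, with $d\geq 3$ and $p>1$. We use the notion of solution of Glogi\'c-Hofmanov\'a-Lange-Luongo \cite{GHLL25}.

\begin{definition}
For $1\leq q<\infty$ and $u_0\in L^q(\R^d)$, we say that $u$ is a \emph{mild $L^q$-solution} to \eqref{Eq:Heat} on $[0,T)$ if
\begin{equation*}
u\in C([0,T),L^q(\R^d))\cap L^p_{loc}((0,T)\times\R^d),
\end{equation*}
the equation holds on $(0,T)\times\R^d$ in the sense of distributions, and $u(0,\cdot)=u_0$.
\end{definition}

We recall only the results closest to our subject; a broad account can be found in \cite[Section 15]{QuiSou19}. Scaling singles out the Lebesgue exponent
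\begin{equation*}
q_c:=\frac{d(p-1)}{2}.
\end{equation*}
By the work of Weissler \cite{Wei80} and Brezis-Cazenave \cite{BreCaz96}, mild $L^q$-solutions exist locally in time and are unique when $q\geq q_c$ and $q>p$. For $q<q_c$, the known results depend on the position of $p$ relative to the energy-critical power $p_c:=\frac{d+2}{d-2}$ and the Joseph-Lundgren exponent
\begin{equation*}
p_{JL}:=
\begin{cases}
\infty & \text{if }~3\leq d\leq 10,\\
1+\dfrac{4}{d-4-2\sqrt{d-1}} & \text{if }~d\geq 11.
\end{cases}
\end{equation*}
For $1+\frac2d<p<p_c$, Haraux-Weissler \cite{HarWei82} found a non-zero self-similar solution that starts from $u_0=0$. Several self-similar solutions with a common datum $\ell|x|^{-2/(p-1)}$, $\ell>0$, were obtained by Souplet-Weissler \cite{SouWei03} for $\frac{d}{d-2}<p<p_{JL}$ and by Naito \cite{Nai04} for $1+\frac2d<p<p_c$; see \cite{Nai06} for a detailed study of the radial profiles. Non-uniqueness from singular steady states is treated by Galaktionov-V\'azquez \cite{GalVaz97} and, for general nonlinearities in uniformly local spaces, by Hisa-Miyamoto \cite{HisMiy25}.

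The function $|x|^{-2/(p-1)}$ belongs to no $L^q(\R^d)$, so these examples have to be localized. Cazenave-Dickstein-Naumkin-Weissler \cite{CDNW19} showed how to alter the datum of a self-similar solution away from the origin. For $p<p_c$, they deduced non-uniqueness in $L^q$ on bounded domains and in $L^q+L^\infty$ on $\R^d$. Non-uniqueness in $L^q(\R^d)$ for the whole range
\begin{equation}\label{Eq:Range}
1+\frac2d<p<p_{JL}
\end{equation}
is the main theorem of \cite{GHLL25}, where it is obtained by carrying out the program of Jia-\v{S}ver\'ak \cite{JiaSve15}. We give a short proof of that theorem in the following explicit form. Here and below, $\chi\in C_c^\infty(\R^d)$ is a fixed function with $0\leq\chi\leq1$ that equals $1$ for $|x|\leq 1$ and $0$ for $|x|\geq 2$.

\begin{theorem}\label{Thm:main}
Let $d\geq3$ and suppose that \eqref{Eq:Range} holds. Then there are $\bar\ell>0$, $T>0$, and two different functions $u_1,u_2$ which, for every $1\leq q<q_c$, are mild $L^q$-solutions to \eqref{Eq:Heat} on $[0,T)$ with the datum
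\begin{equation}\label{Eq:Datum}
u_0(x)=\bar\ell\,\chi(x)\,|x|^{-\frac{2}{p-1}}.
\end{equation}
\end{theorem}

\noindent The next two remarks relate the proof to earlier work.

\begin{remark}
The argument in \cite{GHLL25} uses ODE results from \cite{HarWei82,Nai06} and a spectral analysis to find a self-similar solution whose largest eigenvalue is positive and small. It continues with semigroup estimates, the construction of an ancient solution on the unstable manifold, and a localization that depends on the smallness of the eigenvalue. None of these steps occurs below. We use only basic ODE theory, Duhamel's formula and the contraction principle. On the other hand, we do not recover the further findings of \cite{GHLL25} on the spectrum and on perturbations of $u_0$ in $L^q\cap L^r$, $r>q_c$.
\end{remark}

\begin{remark}
The statements in Section \ref{Sec:Expanders} are known, and we only supply a short derivation that covers all of \eqref{Eq:Range} at once. Lemmas \ref{Lem:Asymptotics} and \ref{Lem:Small} go back to \cite{HarWei82}, and the quantities $E$ and $J$ in their proofs are standard; see, e.g., \cite{Nai26}. Lemma \ref{Lem:Large} combines the usual rescaling of large profiles with the oscillation found by Joseph-Lundgren \cite{JosLun73}. Finer versions of Proposition \ref{Prop:Two} are in \cite{SouWei03,Nai04,Nai06}. In Section \ref{Sec:Cutoff}, both the ansatz and the idea of a correction that vanishes to high order at $(t,x)=(0,0)$ are taken from \cite{CDNW19}. What we add is the explicit weight \eqref{Eq:Theta}. It reduces the fixed point argument to one differential inequality, and it gives at the same time the spatial decay required for $L^q(\R^d)$.
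\end{remark}

\subsection{Outline of the proof of the main result}
In Section \ref{Sec:Expanders} we consider the radial self-similar solution whose profile $U_\alpha$ has the value $\alpha$ at the origin. Its initial trace is $\ell(\alpha)|x|^{-2/(p-1)}$. Two profiles cannot be tangent, and if $\ell$ is injective then no intersection can enter from infinity either. The profiles are then ordered, and letting $\alpha\to\infty$ shows that $p\geq p_{JL}$. Hence, under \eqref{Eq:Range}, two of them have the same trace.

In Section \ref{Sec:Cutoff} we multiply a self-similar solution by $\chi$ and correct the resulting error. The equation for the correction has a potential of size $C/(t+|x|^2)$, where $C$ need not be small. Such a potential is absorbed by the weight $(Mt+|x|^2)^k$ once $k$ and $M$ are large. We are free to take $k$ large because the error vanishes near $x=0$.

In Section \ref{Sec:Localization} we apply this to both solutions. The corrections are bounded while the difference of the two self-similar solutions is not, so the solutions remain different.

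\subsection{Notation and conventions}
We set
\begin{equation*}
f(u):=|u|^{p-1}u,\qquad m:=\frac{2}{p-1},\qquad a:=d-2-2m,\qquad b:=m(d-2-m).
\end{equation*}
Thus $p>1+\frac2d$ means $m<d$, and $q<q_c$ means $mq<d$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant factor. With $P(t)$ the heat semigroup and $F$ a bounded measurable function on $(0,T)\times\R^d$, we write
\begin{equation*}
\Duh[F](t):=\int_0^tP(t-s)F(s)\,ds.
\end{equation*}
The function $\Duh[F]$ is continuous on $[0,T]\times\R^d$, vanishes at $t=0$, and satisfies $(\partial_t-\Delta)\Duh[F]=F$ in distributions. The operator $\Duh$ preserves pointwise inequalities.

\section{Forward self-similar solutions}\label{Sec:Expanders}

\noindent The function
\begin{equation}\label{Eq:Expander}
\bar u(t,x)=t^{-\frac m2}\,U\left(\frac{|x|}{\sqrt t}\right)
\end{equation}
solves $\partial_t\bar u-\Delta\bar u=f(\bar u)$ classically for $t>0$ if $U\in C^2[0,\infty)$ satisfies
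\begin{equation}\label{Eq:ODE}
U''+\left(\frac{d-1}{\rho}+\frac{\eps\rho}{2}\right)U'+\frac{\eps m}{2}U+f(U)=0,\qquad U(0)=\alpha,\quad U'(0)=0,
\end{equation}
with $\eps=1$. We then call both $\bar u$ and $U$ \emph{expanders}. The other values $\eps\in[0,1]$ will arise by rescaling.

\subsection{Existence and decay of expanders}
Let $\alpha\geq0$ and $\eps\in[0,1]$. Problem \eqref{Eq:ODE} is equivalent to
\begin{equation}\label{Eq:Volterra}
U'(\rho)=-\int_0^\rho\Big(\frac{\sigma}{\rho}\Big)^{d-1}e^{\frac{\eps(\sigma^2-\rho^2)}{4}}\Big(\frac{\eps m}{2}U(\sigma)+f(U(\sigma))\Big)d\sigma,\qquad U(0)=\alpha.
\end{equation}
The kernel is at most $1$ and $f\in C^1(\R)$, so Picard iteration gives a unique local solution. By \eqref{Eq:ODE}, the quantity $\frac12U'^2+\frac{\eps m}{4}U^2+\frac{1}{p+1}|U|^{p+1}$ is non-increasing. Hence the solution is global and $|U|\leq\alpha$. By Gr\"onwall's inequality, $U$ and $U'$ are continuous in $(\eps,\alpha,\rho)$. We write $U_\alpha$ for the solution with $\eps=1$; in particular $U_0=0$.

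In the Emden-Fowler variable $y(s):=e^{ms}U(e^s)$, equation \eqref{Eq:ODE} reads
\begin{equation}\label{Eq:Fowler}
y''+\Big(a+\frac{\eps}{2}e^{2s}\Big)y'=by-f(y),\qquad s\in\R.
\end{equation}

\begin{lemma}\label{Lem:Asymptotics}
The limit $\ell(\alpha):=\lim_{\rho\to\infty}\rho^mU_\alpha(\rho)$ exists in $\R$, locally uniformly in $\alpha\geq0$. In particular, $\ell$ is continuous. Moreover, for each $\alpha$,
\begin{equation}\label{Eq:Decay}
|U_\alpha(\rho)|\lesssim(1+\rho)^{-m},\qquad |U_\alpha'(\rho)|\lesssim(1+\rho)^{-m-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha$ range over a compact set, and fix $s_0$ with $e^{2s_0}\geq4|a|$. By \eqref{Eq:Fowler} with $\eps=1$, the energy $E:=\frac12y'^2-\frac b2y^2+\frac{1}{p+1}|y|^{p+1}$ satisfies
\begin{equation*}
E'=-\big(a+\tfrac12e^{2s}\big)y'^2\leq-\tfrac14e^{2s}y'^2\qquad\text{for }s\geq s_0.
\end{equation*}
As a function of $(y,y')$, the energy is bounded below and coercive. Since $E(s_0)$ is bounded uniformly in $\alpha$, so are $\sup_{s\geq s_0}(|y|+|y'|)$ and $\int_{s_0}^\infty e^{2s}y'^2\,ds$. The first bound gives \eqref{Eq:Decay}, because $\rho^{m+1}U_\alpha'(\rho)=y'(s)-my(s)$ for $\rho=e^s$. The second bound and the Cauchy-Schwarz inequality give $\int_s^\infty|y'|\lesssim e^{-s}$ for $s\geq s_0$. Thus $y(s)$ converges as $s\to\infty$, uniformly in $\alpha$.
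\end{proof}

\subsection{Small and large expanders}
Each of the two bounds in \eqref{Eq:Range} governs one end of the family $U_\alpha$.

\begin{lemma}\label{Lem:Small}
Let $p>1+\frac2d$. If $\alpha>0$ and $\alpha^{p-1}<\frac{d-m}{2}$, then $U_\alpha>0$ and $\ell(\alpha)>0$.
\end{lemma}

\begin{proof}
Write $U=U_\alpha$ and $J:=\rho^{d-1}U'+\frac12\rho^dU$. By \eqref{Eq:ODE},
\begin{equation*}
J'=\Big(\frac{d-m}{2}-|U|^{p-1}\Big)\rho^{d-1}U.
\end{equation*}
The bracket is positive since $|U|\leq\alpha$, so $J$ increases strictly from $J(0)=0$ as long as $U>0$. At a first zero of $U$ we would have $J\leq0$. Hence $U>0$ and $J>0$ on $(0,\infty)$.

Now \eqref{Eq:Volterra} gives $U'\leq0$, so that $\rho^dU\geq2J$ and $J'/J\geq(d-m-2U^{p-1})/\rho$. Since $U^{p-1}\lesssim\rho^{-2}$ by \eqref{Eq:Decay}, integration yields $J\gtrsim\rho^{d-m}$ for $\rho\geq1$. For such $\rho$ we get $\rho^mU\geq2\rho^{m-d}J\gtrsim1$.
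\end{proof}

\begin{lemma}\label{Lem:Large}
If $U_\alpha\leq U_\beta$ on $[0,\infty)$ whenever $0\leq\alpha<\beta$, then $d\geq11$ and $p\geq p_{JL}$.
\end{lemma}

\begin{proof}
Let $Q$ solve \eqref{Eq:ODE} with $\eps=0$ and $\alpha=1$. For $\lambda\geq1$, the function $\lambda^{-m}U_{\lambda^m}(\rho/\lambda)$ solves \eqref{Eq:ODE} with $\eps=\lambda^{-2}$ and $\alpha=1$, so it tends to $Q(\rho)$ as $\lambda\to\infty$. Given $\rho>0$, the choice $\lambda=n\rho$ shows that
\begin{equation*}
\rho^mQ(\rho)=\lim_{n\to\infty}n^{-m}\,U_{(n\rho)^m}(1/n).
\end{equation*}
By the hypothesis, $y(s):=e^{ms}Q(e^s)$ is therefore non-decreasing. It is positive and non-constant because $Q(0)=1$, and by \eqref{Eq:Fowler} it solves
\begin{equation}\label{Eq:Autonomous}
y''+ay'=by-y^p.
\end{equation}
Let $L\in(0,\infty]$ be its limit as $s\to\infty$. Differentiating \eqref{Eq:Autonomous}, we find that $z:=e^{as/2}y'\geq0$ is a non-trivial solution to
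\begin{equation*}
z''+\Big(py^{p-1}-b-\frac{a^2}{4}\Big)z=0.
\end{equation*}
If the limit of the bracket were positive or $+\infty$, then $z$ would change sign by Sturm's comparison theorem. So $L$ is finite and
\begin{equation}\label{Eq:Sturm}
a^2\geq4(pL^{p-1}-b).
\end{equation}
Next, $L^{p-1}=b$. Otherwise $(y'+ay)'$ would have a non-zero limit by \eqref{Eq:Autonomous}, and $y'$ would tend to $\pm\infty$ although $y$ is bounded. Also, $a>0$. Otherwise $y''=-ay'+y(L^{p-1}-y^{p-1})\geq0$, and a bounded convex function on $\R$ is constant.

Inequality \eqref{Eq:Sturm} now becomes $a^2\geq4(p-1)b=4(a+d-2)$, that is, $(a-2)^2\geq4(d-1)$. As $a>0$, this forces $a\geq2+2\sqrt{d-1}$, or equivalently
\begin{equation*}
\frac{4}{p-1}\leq d-4-2\sqrt{d-1}.
\end{equation*}
The right-hand side is positive only for $d\geq11$, and then the inequality says that $p\geq p_{JL}$.
\end{proof}

\subsection{Two expanders with the same trace}
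We now connect the two ends.

\begin{proposition}\label{Prop:Two}
If \eqref{Eq:Range} holds, then there are $0<\alpha_1<\alpha_2$ with $\ell(\alpha_1)=\ell(\alpha_2)>0$.
\end{proposition}

\begin{proof}
Suppose that $\ell$ takes no positive value twice. We know that $\ell$ is continuous, $\ell(0)=0$, and $\ell(\alpha)>0$ for small $\alpha>0$. By the intermediate value theorem, $\ell$ cannot return to zero. Thus $\ell$ is positive on $(0,\infty)$ and injective on $[0,\infty)$.

By Lemma \ref{Lem:Asymptotics}, the function $W_\alpha(\rho):=(1+\rho)^mU_\alpha(\rho)$, extended by $W_\alpha(\infty):=\ell(\alpha)$, is continuous in $(\alpha,\rho)\in[0,\infty)\times[0,\infty]$. Hence
\begin{equation*}
\mu(\alpha,\beta):=\min_{\rho\in[0,\infty]}\big(W_\beta(\rho)-W_\alpha(\rho)\big)
\end{equation*}
is continuous on the connected set $\{0\leq\alpha<\beta\}$. It never vanishes. Indeed, a zero minimum cannot be attained at $\rho=0$ since $\alpha\neq\beta$, nor at $\rho=\infty$ since $\ell(\alpha)\neq\ell(\beta)$. At any other point it would give $U_\alpha=U_\beta$ and $U_\alpha'=U_\beta'$, and the two profiles would coincide by ODE uniqueness.

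By Lemma \ref{Lem:Small}, $\mu(0,\beta)>0$ for small $\beta>0$. Therefore $\mu>0$ everywhere, and Lemma \ref{Lem:Large} contradicts \eqref{Eq:Range}.
\end{proof}

\section{Heat equation near a truncated expander}\label{Sec:Cutoff}

\noindent For an integer $k\geq1$ and a number $M\geq4d+8k$, we define on $[0,1]\times\R^d$
\begin{equation}\label{Eq:Theta}
\Theta:=h^kG,\qquad\text{where}\quad h:=Mt+|x|^2,\quad G:=(1+t)^{-\frac d2}e^{-\frac{|x|^2}{4(1+t)}}.
\end{equation}
The following is the only linear estimate that we need.

\begin{lemma}\label{Lem:Barrier}
On $[0,1]\times\R^d$ we have $\Duh\big[\frac{kM}{2h}\Theta\big]\leq\Theta$.
\end{lemma}

\begin{proof}
The function $G$ solves the heat equation. Moreover $\nabla h^k\cdot\nabla G\leq0$, since $h$ increases and $G$ decreases in $|x|$. Using also $|x|^2\leq h$, we get for $t>0$
\begin{equation*}
(\partial_t-\Delta)\Theta\geq G\,(\partial_t-\Delta)h^k=k\Big(M-2d-4(k-1)\frac{|x|^2}{h}\Big)\frac{\Theta}{h}\geq\frac{kM}{2h}\Theta.
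\end{equation*}
As $\Theta$ is smooth and bounded together with its derivatives, Duhamel's formula gives $\Theta(t)=P(t)\Theta(0)+\Duh[(\partial_t-\Delta)\Theta](t)$. The claim follows because $\Theta(0)\geq0$.
\end{proof}

\begin{proposition}\label{Prop:Cutoff}
Let $\alpha>0$ and let $\bar u$ be the expander \eqref{Eq:Expander} with profile $U_\alpha$. Then there are $T>0$ and $w\in C([0,T]\times\R^d)$, with $w(0,\cdot)=0$ and $|w(t,x)|\lesssim e^{-|x|}$, such that $u=\chi\bar u+w$ solves $\partial_tu-\Delta u=f(u)$ in distributions on $(0,T)\times\R^d$.
\end{proposition}

\begin{proof}
\emph{Step 1: The equation for $w$.} Put $v:=\chi\bar u$ and
\begin{equation*}
g:=\Delta v+f(v)-\partial_tv=2\nabla\chi\cdot\nabla\bar u+\bar u\,\Delta\chi+(\chi^p-\chi)f(\bar u).
\end{equation*}
By \eqref{Eq:Decay}, $|\bar u|\lesssim(\sqrt t+|x|)^{-m}$ and $|\nabla\bar u|\lesssim(\sqrt t+|x|)^{-m-1}$. So there is $K>0$ such that
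\begin{equation}\label{Eq:K}
|v|\leq K(t+|x|^2)^{-\frac m2},\qquad |g|\leq K\,\mathbf 1_{\{1\leq|x|\leq2\}}
\end{equation}
for all $t>0$. The function $v+w$ is a distributional solution if $w=\Duh[F(w)]$ with bounded
\begin{equation*}
F(w):=f(v+w)-f(v)+g.
\end{equation*}

\noindent\emph{Step 2: Choice of the parameters.} Fix an integer $k\geq4p(K+1)^{p-1}$. For $M\geq4d+8k$ and $0<t\leq T:=1/M$ we have
\begin{equation}\label{Eq:hG}
|x|^2\leq h\leq1+|x|^2,\qquad 2^{-\frac d2}e^{-\frac{|x|^2}{4}}\leq G\leq e^{-\frac{|x|^2}{8}}.
\end{equation}
Thus $h^{m/2}\Theta$ is bounded independently of $M$, and $\Theta/h\geq2^{-d/2}e^{-1}$ for $1\leq|x|\leq2$. We can therefore fix $M$ so large that on $(0,T]\times\R^d$
\begin{equation}\label{Eq:M}
\Theta\leq\Big(\frac Mh\Big)^{\frac m2},\qquad |F(0)|=|g|\leq\frac{kM}{4h}\Theta.
\end{equation}
Since $h\leq M(t+|x|^2)$, \eqref{Eq:K} and \eqref{Eq:M} give $|v|+\Theta\leq(K+1)(M/h)^{m/2}$. Recalling that $m(p-1)=2$, we obtain from the mean value theorem
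\begin{equation}\label{Eq:Lipschitz}
|F(w)-F(\tilde w)|\leq p(K+1)^{p-1}\frac Mh\,|w-\tilde w|\leq\frac{kM}{4h}\,|w-\tilde w|\qquad\text{if }|w|,|\tilde w|\leq\Theta.
\end{equation}

\noindent\emph{Step 3: Contraction.} Consider the complete metric space
\begin{equation*}
X:=\{w\in C([0,T]\times\R^d):|w|\leq\Theta\},\qquad \dist(w,\tilde w):=\sup_{(0,T]\times\R^d}\frac{|w-\tilde w|}{\Theta}.
\end{equation*}
For $w,\tilde w\in X$, \eqref{Eq:M} and \eqref{Eq:Lipschitz} yield
\begin{equation*}
|F(w)|\leq\frac{kM}{2h}\Theta,\qquad |F(w)-F(\tilde w)|\leq\frac12\dist(w,\tilde w)\,\frac{kM}{2h}\Theta.
\end{equation*}
In particular $F(w)$ is bounded, as $\Theta/h=h^{k-1}G$. By Lemma \ref{Lem:Barrier}, the map $w\mapsto\Duh[F(w)]$ sends $X$ into itself and has Lipschitz constant at most $\frac12$. Its fixed point $w$ vanishes at $t=0$, and $|w|\leq\Theta\lesssim e^{-|x|}$ by \eqref{Eq:hG}.
\end{proof}

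\section{Localization in \texorpdfstring{$L^q$}{Lq}: Proof of Theorem \ref{Thm:main}}\label{Sec:Localization}

\noindent Take $\alpha_1<\alpha_2$ from Proposition \ref{Prop:Two}, set $\bar\ell:=\ell(\alpha_1)=\ell(\alpha_2)>0$, and define $u_0$ by \eqref{Eq:Datum}. Proposition \ref{Prop:Cutoff} provides two distributional solutions
\begin{equation*}
u_i(t,x)=\chi(x)\,t^{-\frac m2}\,U_{\alpha_i}\left(\frac{|x|}{\sqrt t}\right)+w_i(t,x),\qquad i=1,2,
\end{equation*}
on a common time interval $(0,T)$. They are continuous for $t>0$, and so belong to $L^p_{loc}((0,T)\times\R^d)$.

Set $u_i(0,\cdot):=u_0$. For every $x\neq0$, the map $t\mapsto u_i(t,x)$ is continuous on $[0,T]$. At $t=0$ this follows from $\ell(\alpha_i)=\bar\ell$ and $w_i(0,x)=0$. Furthermore, by \eqref{Eq:Decay},
\begin{equation*}
|u_i(t,x)|\lesssim\chi(x)|x|^{-m}+e^{-|x|}
\end{equation*}
uniformly in $t\in[0,T]$. For $1\leq q<q_c$ the right-hand side is in $L^q(\R^d)$, because $mq<d$. Dominated convergence gives $u_i\in C([0,T],L^q(\R^d))$. Hence $u_1$ and $u_2$ are mild $L^q$-solutions with the non-trivial datum $u_0$.

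Finally, since $w_1$ and $w_2$ are bounded,
\begin{equation*}
u_2(t,0)-u_1(t,0)=(\alpha_2-\alpha_1)\,t^{-\frac m2}+O(1)\to\infty\qquad\text{as }t\to0.
\end{equation*}
Both solutions are continuous in $x$ for $t>0$, so $u_1(t)\neq u_2(t)$ in $L^q(\R^d)$ for all small $t>0$. \qed

\end{document}
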